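\documentclass[oneside,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Lemma}           {Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}  [Lemma]{Theorem}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Character defects and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H$ be the fixed point subgroup of an involutory automorphism of a
finite group $G$. We prove that each irreducible character $\chi$ of $G$
occurs in $1_H{\uparrow^G}$ with multiplicity at most the $2$-part of
$|G|/\chi(1)$. The same bound holds for the multiplicity of $\chi$ in the
whole involution module. In characteristic $2$, the part of the involution
module that lies in a block with defect group $D$ has an endomorphism ring
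of dimension at most $|D|^2$. Both bounds are attained for every defect,
but only in nilpotent blocks with elementary abelian defect groups. The
classification of the finite simple groups is not used.
\end{abstract}
\maketitle

Let $G$ be a normal subgroup of a finite group $X$, let $Y$ be a coset of $G$
in $X$ whose square is $G$, and set $\Omega:=\{t\in Y\mid t^2=e\}$. The group
$G$ permutes $\Omega$ by conjugation. For $Y=G$ the resulting permutation
module is the involution module of $G$. For $\chi\in\Irr(G)$ put
$$
m(\chi):=\sum_t\langle\chi{\downarrow_{C_G(t)}},1\rangle,
$$
where $t$ runs over representatives of the $G$-orbits on $\Omega$. Thus
$m(\chi)$ is the multiplicity of $\chi$ in ${\mathbb C}\Omega$. The defect
$d(\chi)$ is defined by $2^{d(\chi)}=(|G|/\chi(1))_2$. In this note we prove
that
$$
m(\chi)\leq 2^{d(\chi)}
\qquad\text{and}\qquad
\sum_{\chi\in\Irr(B)}m(\chi)^2\leq|D|^2,
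$$
for every $\chi$, and for every $2$-block $B$ of $G$ with defect group $D$.

G.~R.~Robinson \cite{Robinson} and J.~Murray \cite{Murray} showed that a real
character of $2$-defect zero occurs exactly once in the involution module.
Murray also showed that these characters account for all of its projective
components in characteristic $2$, and he went on to study blocks with cyclic,
Klein-four and dihedral defect groups \cite{MurrayCyclic,MurraySubpairs}.
Our first inequality extends the multiplicity one bound to characters of
arbitrary defect. It also contains the theorem that a symmetric pair of odd
order is a Gelfand pair, for which see \cite{AizenbudAvni}.

We know of two general bounds in the literature. A.~Aizenbud and N.~Avni
\cite{AizenbudAvni} used the Larsen--Pink theorem to bound
$\langle\chi{\downarrow_{C_G(t)}},1\rangle$ by a very large function of $n$,
when $G$ is an extension of a $p$-group by a subgroup of $\GL_n(p)$ and $p$ is
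odd. Also, Robinson's results bound $m(\chi)$ by a Cartan invariant. So the
recently announced proof of Donovan's conjecture \cite{OpenAI} implies that
some bound in terms of $|D|$ exists. We use neither result. The following
consequence of Theorem \ref{T:main} applies to every finite symmetric pair,
and needs only the numbers $|G|$ and $\chi(1)$.

\begin{Corollary}\label{C:pair}
Let $\theta$ be an automorphism of a finite group $G$ with $\theta^2=1$, and
let $V$ be an irreducible ${\mathbb C}G$-module. Then
$$
\dim V^{C_G(\theta)}\leq(|G|/\dim V)_2.
$$
For each $d\geq0$ there is an example in which both sides equal $2^d$.
\begin{proof}
Take $X=G\rtimes\langle\theta\rangle$ and $Y=G\theta$. Then $\theta\in\Omega$,
and Theorem \ref{T:main}(i) gives the inequality.

Now let $G=\SL_2(5)$ and let $\theta$ be conjugation by
${\rm diag}(1,-1)$. Then $C_G(\theta)$ has order $4$, and its image in
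$G/Z(G)\cong A_5$ has order $2$. The irreducible character of $A_5$ of degree
$4$ vanishes on involutions. So its inflation is afforded by a module $V$ with
$\dim V^{C_G(\theta)}=2=(120/4)_2$. The $d$-th direct power of this example
gives the value $2^d$.
\end{proof}
\end{Corollary}

The idea of the proof is as follows. On the $2$-section of an element $u$, the
permutation character of $\Omega$ agrees with a combination of the irreducible
characters of $C_G(u)$ that has coefficients $0$ and $\pm1$. This expresses
$m(\chi)$ as a signed sum of some of the coordinates of a unit vector. The
coordinates have denominator $2^{d(\chi)}$, and this bounds the sum of their
absolute values. The last step is modelled on the argument by which R.~Brauer
and W.~Feit \cite{BrauerFeit} bounded the number of characters in a block.

We fix a complete discrete valuation ring $R$ of characteristic $0$, with
algebraically closed residue field $k$ of characteristic $2$, and we embed the
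ring generated by the complex $|G|$-th roots of unity in $R$. The central
character associated with $\chi$ is $\omega_\chi$. A $2$-block $B$ has
idempotent $e_B$ and central character $\omega_B:Z(RG)\to k$, and it contains
$k(B)$ ordinary irreducible characters. The standard facts on blocks that we
need are in \cite{NagaoTsushima} and \cite{Navarro}.

For $u\in G$ set $Y_u:=Y\cap C_X(u)$. Either $Y_u$ is empty, or it is a coset
of $C_G(u)$ in $C_X(u)$ whose square is $C_G(u)$. For $\psi\in\Irr(C_G(u))$
define
$$
\epsilon_u(\psi):=\frac1{|C_G(u)|}\sum_{y\in Y_u}\psi(y^2).
$$
Our first lemma is the Frobenius--Schur theorem if $Y=G$. Otherwise it is
R.~Gow's version of that theorem for a subgroup of index $2$
\cite[Lemma 2.1]{Gow}.

\begin{Lemma}\label{L:indicator}
We have $\epsilon_u(\psi)\in\{0,1,-1\}$. Moreover $\epsilon_u(\psi)\ne0$ if and
only if $\psi^y=\overline\psi$ for some $y\in Y_u$.
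\end{Lemma}

Let $\eta$ be the permutation character of $G$ on $\Omega$. The case $u=e$ of
the next lemma is the familiar link between indicators and involutions that
underlies \cite{Robinson} and \cite[Lemma 2.6]{MurrayCyclic}. Murray
\cite{MurraySubpairs} studied the involution module by means of the indicators
of centralizers.

\begin{Lemma}\label{L:local}
Let $u$ be a $2$-element of $G$, and let $s\in C_G(u)$ have odd order. Then
$$
\eta(us)=\sum_{\psi\in\Irr(C_G(u))}\epsilon_u(\psi)\psi(s).
$$
\begin{proof}
The function $c\mapsto|\{y\in Y_u\mid y^2=c\}|$ is a class function of
$C_G(u)$, and its inner product with $\psi$ is $\epsilon_u(\psi)$. So the right
hand side counts the square roots of $s$ in $Y_u$. The left hand side counts
the $t\in\Omega$ that commute with both $u$ and $s$. Let $r$ be the square root
of $s$ in $\langle s\rangle$. Every square root of $s$ commutes with $s$, and
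hence with $r$. So $t\mapsto tr$ is a bijection between the two sets.
\end{proof}
\end{Lemma}

We need an elementary inequality for algebraic integers.

\begin{Lemma}\label{L:integers}
Let $a_1,\ldots,a_N$ be nonzero algebraic integers, with $N\geq1$. Suppose that
every Galois automorphism permutes this list, respecting multiplicities. Then
$$
N\leq\sum_i|a_i|\leq\sum_i|a_i|^2.
$$
If the second inequality is an equality, then each $a_i$ is a unit of absolute
value $1$.
\begin{proof}
The product of the $a_i$ is a nonzero rational integer. Comparing arithmetic
and geometric means gives the first inequality. The second follows from
$$
\sum_i|a_i|^2-\sum_i|a_i|=\sum_i(|a_i|-1)^2+\Big(\sum_i|a_i|-N\Big).
$$
If this expression vanishes then all $|a_i|=1$. In that case the product of the
$a_i$ is $\pm1$, so each of them is a unit.
\end{proof}
\end{Lemma}

Let $\pi$ be a set of primes. Only $\pi=\{2\}$ is needed before
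Corollary \ref{C:twisted}. Consider the pairs $(u,\psi)$, where $u$ is a
$\pi$-element of $G$ and $\psi\in\Irr(C_G(u))$. Restricting $u$ to a set of
class representatives, we obtain a set ${\mathcal P}$ of representatives for
the $G$-orbits of pairs. For $\chi\in\Irr(G)$ define
$$
\chi[u,\psi]:=\frac1{|C_G(u)|}\sum_s\chi(us)\psi(s^{-1}),
$$
where $s$ runs over the $\pi'$-elements of $C_G(u)$. This number depends only
on the $G$-orbit of $(u,\psi)$.

\begin{Lemma}\label{L:coordinates}
Let $\chi,\xi\in\Irr(G)$ and set $n:=(|G|/\chi(1))_\pi$.
\newline
(i) $\sum_{\mathcal P}\chi[u,\psi]\,\overline{\xi[u,\psi]}
=\langle\chi,\xi\rangle$.
\newline
(ii) Each $n\,\chi[u,\psi]$ is an algebraic integer.
\newline
(iii) Let $j$ be coprime to $|G|$. The Galois automorphism that raises the
$|G|$-th roots of unity to their $j$-th powers maps $\chi[u,\psi]$ to
$\chi[u^j,\psi]$. In particular $\chi[e,\psi]$ is rational.
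\newline
(iv) $\sum_{\mathcal P}|\chi[u,\psi]|\leq n$, and at most $n^2$ terms of this
sum are nonzero. If either bound is attained, then each nonzero
$n\,\chi[u,\psi]$ is a unit of absolute value $1$.
\begin{proof}
Factorize each element of $G$ into its $\pi$-part and its $\pi'$-part. For
class functions $\alpha,\beta$ of $G$ this gives
\begin{equation}\label{E:sections}
\langle\alpha,\beta\rangle=
\sum_u\frac1{|C_G(u)|}\sum_s\alpha(us)\overline{\beta(us)},
\end{equation}
with $u$ running over the chosen representatives. The $\chi[u,\psi]$ are the
Fourier coefficients of the class function of $C:=C_G(u)$ that equals
$\chi(us)$ at each $\pi'$-element $s$ and vanishes elsewhere. So (i) follows
from \eqref{E:sections} and Parseval's identity.

Let $s$ run over representatives of the classes of $\pi'$-elements of $C$. As
$C_C(s)=C_G(us)$, we have
$$
\frac{|G|}{\chi(1)}\,\chi[u,\psi]=
\sum_s\frac{|G:C_G(us)|\,\chi(us)}{\chi(1)}\,\psi(s^{-1}),
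$$
which is an algebraic integer. Next let $\delta$ take the value $|G|_\pi$ on
the $\pi'$-elements of $C$ and $0$ on the other elements. Its restriction to a
nilpotent subgroup $E$ is an integer multiple of the character induced from the
trivial character of $O_{\pi'}(E)$. So $\delta$ is a generalized character, by
Brauer's characterization of characters. As $u$ is central in $C$, the function
$c\mapsto\chi(uc)\psi(c^{-1})$ is a combination of characters of $C$ with
algebraic integer coefficients. Its inner product with $\delta$ is
$|G|_\pi\,\chi[u,\psi]$, so this too is an algebraic integer. Part (ii) follows,
since $n$ is the greatest common divisor of $|G|/\chi(1)$ and $|G|_\pi$.

The automorphism in (iii) maps $\chi(us)\psi(s^{-1})$ to
$\chi(u^js^j)\psi(s^{-j})$. Now $C_G(u^j)=C$, and $s\mapsto s^j$ permutes the
$\pi'$-elements of $C$. This proves (iii).

The map $(u,\psi)\mapsto(u^j,\psi)$ permutes the $G$-orbits of pairs. So by
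(ii) and (iii), Lemma \ref{L:integers} applies to the list of nonzero numbers
$n\,\chi[u,\psi]$, for $(u,\psi)\in{\mathcal P}$. By (i), the squares of their
absolute values add up to $n^2$. This gives (iv).
\end{proof}
\end{Lemma}

\begin{Corollary}\label{C:transfer}
Let $\alpha$ be a class function of $G$. Suppose that for each $\pi$-element $u$
there is a class function $\alpha_u$ of $C_G(u)$ such that
$\alpha(us)=\alpha_u(s)$ for all $\pi'$-elements $s\in C_G(u)$. Then
$$
\langle\chi,\alpha\rangle=
\sum_{\mathcal P}\chi[u,\psi]\,\langle\psi,\alpha_u\rangle,
\qquad\text{for all $\chi\in\Irr(G)$.}
$$
If all $|\langle\psi,\alpha_u\rangle|\leq M$, then
$|\langle\chi,\alpha\rangle|\leq M\,(|G|/\chi(1))_\pi$.
\begin{proof}
Expand each $\alpha_u$ in irreducible characters and substitute in
\eqref{E:sections}. Then use Lemma \ref{L:coordinates}(iv).
\end{proof}
\end{Corollary}

Now take $\pi=\{2\}$, and let $B$ be a $2$-block of $G$. Recall that a
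$B$-subsection is a pair $(u,b)$, where $u$ is a $2$-element and $b$ is a block
of $C_G(u)$ with $b^G=B$. Let ${\mathcal P}_B$ consist of those
$(u,\psi)\in{\mathcal P}$ for which $\psi$ lies in such a block $b$. Then
$|{\mathcal P}_B|=\sum k(b)$, summed over representatives $(u,b)$ of the
conjugacy classes of $B$-subsections.

Part (ii) of the next lemma is due to Brauer and Feit \cite{BrauerFeit} for
$u=e$, and essentially to M.~Brou\'e \cite{Broue} in general. Counting arguments
of the kind used in part (iii) occur in Robinson's work on $k(B)$
\cite{RobinsonNumber}. We give the short proof in full.

\begin{Lemma}\label{L:block}
Let $\chi\in\Irr(B)$ and $(u,\psi)\in{\mathcal P}$, and let $D$ be a defect
group of $B$.
\newline
(i) If $(u,\psi)\notin{\mathcal P}_B$, then $\chi[u,\psi]=0$.
\newline
(ii) If $(u,\psi)\in{\mathcal P}_B$, then
$\frac{|C_G(u)|}{\psi(1)}\chi[u,\psi]$ is a unit of $R$ if and only if $\chi$
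has height zero.
\newline
(iii) $|{\mathcal P}_B|\leq|D|^2$.
\begin{proof}
By Brauer's second main theorem, $s\mapsto\chi(us)$ is a combination of
irreducible Brauer characters $\varphi$ that lie in blocks $b$ of $C_G(u)$ with
$b^G=B$. Also $\sum_s\varphi(s)\psi(s^{-1})=0$ when $\varphi$ and $\psi$ lie in
different blocks. This proves (i).

Set $w_\chi:=\sum_s\chi(s)s^{-1}\in Z(RG)$, where $s$ runs over the elements of
odd order in $G$. The number in (ii) is the value of $\omega_\psi$ at
$\sum_s\chi(us)s^{-1}$, where now $s$ runs over the elements of odd order in
$C_G(u)$. We have $\chi(us)\equiv\chi(s)$ modulo $J(R)$, and the block of $\psi$
induces to $B$. So the number in (ii) lies in $R$, and its image in $k$ is
$\omega_B(w_\chi)$.

The idempotent $e_B$ is supported on elements $s$ of odd order. Its coefficient
at $s^{-1}$ is $\sum_\varphi\Phi_\varphi(1)\varphi(s)/|G|$, where $\varphi$ runs
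over the irreducible Brauer characters in $B$ and $\Phi_\varphi$ is the
corresponding projective indecomposable character. Here
$\Phi_\varphi(1)/|G|\in R$, and $\varphi$ is an integer combination of
restrictions of characters in $\Irr(B)$. Thus $e_B$ is an $R$-combination of the
$w_\xi$, for $\xi\in\Irr(B)$. So we may fix $\xi\in\Irr(B)$ with
$\omega_B(w_\xi)\ne0$. Then $\omega_\chi(w_\xi)$ is a unit, and
$$
\xi(1)\,\omega_\xi(w_\chi)=\sum_s\chi(s)\xi(s^{-1})
=\chi(1)\,\omega_\chi(w_\xi).
$$
So $\omega_\xi(w_\chi)$ is a unit multiple of $\chi(1)/\xi(1)$. As it lies in
$R$ for every $\chi\in\Irr(B)$, the character $\xi$ has height zero. Hence
$\omega_B(w_\chi)\ne0$ if and only if $\chi$ has height zero. This proves (ii).

Finally choose $\chi$ of height zero, so that $2^{d(\chi)}=|D|$. By (ii),
$\chi[u,\psi]\ne0$ for all $(u,\psi)\in{\mathcal P}_B$. So (iii) follows from
Lemma \ref{L:coordinates}(iv).
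\end{proof}
\end{Lemma}

We come to the main theorem.

\begin{Theorem}\label{T:main}
Let $B$ be a $2$-block of $G$ with defect group $D$.
\newline
(i) $m(\chi)\leq2^{d(\chi)}$, for each $\chi\in\Irr(B)$.
\newline
(ii) $\dim_k\End_{kG}(k\Omega\,e_B)=\sum_{\chi\in\Irr(B)}m(\chi)^2\leq|D|^2$.
\newline
(iii) If equality holds in (i) for some $\chi$, then it holds in (ii). If
equality holds in (ii), then $B$ is nilpotent and $D$ is elementary abelian.
\begin{proof}
By Lemma \ref{L:local}, we may apply Corollary \ref{C:transfer} with
$\alpha=\eta$ and $\alpha_u=\sum_\psi\epsilon_u(\psi)\psi$. By Lemma
\ref{L:indicator}, we may take $M=1$. This proves (i). In view of Lemma
\ref{L:block}(i), it also shows that
\begin{equation}\label{E:formula}
m(\chi)=\sum_{{\mathcal P}_B}\epsilon_u(\psi)\,\chi[u,\psi],
\qquad\text{for all $\chi\in\Irr(B)$.}
\end{equation}

The vectors $(\chi[u,\psi])_{(u,\psi)\in{\mathcal P}_B}$, for $\chi\in\Irr(B)$,
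are orthonormal, by Lemmas \ref{L:coordinates}(i) and \ref{L:block}(i). So
\eqref{E:formula}, Bessel's inequality and Lemma \ref{L:block}(iii) give
\begin{equation}\label{E:Bessel}
\sum_{\chi\in\Irr(B)}m(\chi)^2\leq\sum_{{\mathcal P}_B}\epsilon_u(\psi)^2
\leq|{\mathcal P}_B|\leq|D|^2.
\end{equation}
The $G$-orbits on $\Omega\times\Omega$ index a basis of $\End_{RG}(R\Omega)$,
and this basis reduces to a basis of $\End_{kG}(k\Omega)$. Multiplying by $e_B$,
we see that $\dim_k\End_{kG}(k\Omega\,e_B)$ is the rank of
$\End_{RG}(R\Omega\,e_B)$. This rank is the left hand side of \eqref{E:Bessel}.
So (ii) holds.

Suppose that $m(\chi)=2^{d(\chi)}$. Then the first bound in Lemma
\ref{L:coordinates}(iv) is attained. As $\chi[e,\chi]$ is positive, it equals
$2^{-d(\chi)}$. Lemma \ref{L:block}(ii), applied to the pair $(e,\chi)$, shows
that $\chi$ has height zero. So $m(\chi)=|D|$, and equality holds in (ii).

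From now on suppose that equality holds in (ii), and hence throughout
\eqref{E:Bessel}. Let $(u,\psi)\in{\mathcal P}_B$, and let $b$ be the block of
$\psi$. Then $\epsilon_u(\psi)\ne0$. If $\chi\in\Irr(B)$ has height zero, the
second bound in Lemma \ref{L:coordinates}(iv) is attained. So
$|D|\,\chi[u,\psi]$ is a unit of absolute value $1$. Comparing this with Lemma
\ref{L:block}(ii), we get $(|C_G(u)|/\psi(1))_2=|D|$. It follows that the defect
groups of $b$ have order $|D|$, and that all characters in $b$ have height zero.
This applies in particular to $b=B$. So
\begin{equation}\label{E:flat}
|\chi[u,\psi]|=1/|D|,
\qquad\text{for all $\chi\in\Irr(B)$ and $(u,\psi)\in{\mathcal P}_B$.}
\end{equation}

Let $\beta_{u,\psi}$ be the class function of $G$ that vanishes outside the
$2$-section of $u$ and has the value $\psi(s)$ at $us$, for each $s\in C_G(u)$
of odd order. By \eqref{E:sections}, we have
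$\langle\chi,\beta_{u,\psi}\rangle=\chi[u,\psi]$ for all $\chi\in\Irr(G)$, and
$\langle\beta_{u,\psi},\beta_{u,\psi}\rangle=\psi[e,\psi]$. Here the last symbol
is formed in the group $C_G(u)$. So \eqref{E:flat} and Lemma \ref{L:block}(i)
give
$$
\psi[e,\psi]=k(B)/|D|^2.
$$
For $u=e$ the left hand side is $1/|D|$, by \eqref{E:flat}. Hence $k(B)=|D|$,
and $\psi[e,\psi]=1/|D|$ for all $(u,\psi)\in{\mathcal P}_B$.

Now apply Lemmas \ref{L:coordinates} and \ref{L:block} to the height zero
character $\psi$ of $C_G(u)$. They show that $|D|\,\psi[e,\psi']$ is a nonzero
rational integer, for each $\psi'\in\Irr(b)$. So Parseval's identity gives
$$
1/|D|=\psi[e,\psi]=\sum_{\psi'\in\Irr(b)}\psi[e,\psi']^2\geq k(b)/|D|^2.
$$
Thus $k(b)\leq|D|$. As $|{\mathcal P}_B|=|D|^2$, there are at least $|D|$
conjugacy classes of $B$-subsections.

Fix a maximal $B$-subpair $(D,b_D)$. For $u\in D$, let $b_u$ be the block of
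$C_G(u)$ with $(\langle u\rangle,b_u)\leq(D,b_D)$. By \cite{AlperinBroue}, each
$B$-subsection is conjugate to one of the $|D|$ subsections $(u,b_u)$. These
must therefore be pairwise nonconjugate. So no two distinct elements of $D$ are
conjugate in the fusion system of $B$. We conclude that $D$ is abelian and that
$B$ is nilpotent.

It remains to show that $u^2=e$ for each $u\in D$. Let $\psi\in\Irr(b_u)$. As
$\epsilon_u(\psi)\ne0$, there is $y\in Y_u$ with $\psi^y=\overline\psi$. As
$\epsilon_e(\chi)\ne0$, we also have $\chi^y=\overline\chi$ for each
$\chi\in\Irr(B)$. Replacing $s$ by $s^y$ in the definition of $\chi[u,\psi]$, we
see that this number is real. So $\chi[u,\psi]=\chi[u^{-1},\psi]$, by Lemma
\ref{L:coordinates}(iii). Both numbers vanish when $\chi\notin\Irr(B)$. Hence
$\beta_{u,\psi}=\beta_{u^{-1},\psi}$. As this function is nonzero, there is
$g\in G$ with $(u^{-1})^g=u$, and then $\psi^g$ agrees with $\psi$ on elements
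of odd order. So $\psi^g\in\Irr(b_u)$, and $g$ conjugates $(u^{-1},b_u)$ to
$(u,b_u)$. But $b_{u^{-1}}=b_u$. The previous paragraph now gives $u^{-1}=u$,
and (iii) is proved.
\end{proof}
\end{Theorem}

The examples in Corollary \ref{C:pair} attain the bound in (i), and hence also
the bound in (ii). For the involution module itself, both bounds are attained
when $G$ is an elementary abelian $2$-group. If $d(\chi)=0$, then
\eqref{E:formula} reads $m(\chi)=\epsilon_e(\chi)$. For $Y=G$ this recovers the
fact that $m(\chi)$ is $1$ or $0$, according as $\chi$ is real or not. We have
not been able to decide whether $m(\chi)$ is bounded in terms of the sectional
rank of $D$ alone.

Part (ii) restricts the structure of the involution module in
characteristic $2$.

\begin{Corollary}\label{C:modular}
Let $B$ be a $2$-block of $G$ with defect group $D$.
\newline
(i) If the nonisomorphic components of $k\Omega$ that lie in $B$ have
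multiplicities $a_1,\ldots,a_r$, then $\sum_ia_i^2\leq|D|^2$.
\newline
(ii) For a $kG$-module $S$ set $m(S):=\sum_t\dim_kS^{C_G(t)}$, with $t$ running
over representatives of the $G$-orbits on $\Omega$. Then
$\sum_Sm(S)\,m(S^*)\leq|D|^2$, where $S$ runs over the irreducible modules in
$B$. In particular $m(S)\leq|D|$ if such an $S$ is self-dual.
\begin{proof}
Put $M:=k\Omega\,e_B$. The quotient of $\End_{kG}(M)$ by its radical has
dimension $\sum_ia_i^2$. By Frobenius reciprocity, an irreducible module $S$ in
$B$ occurs $m(S)$ times in the head of $M$ and $m(S^*)$ times in its socle. So
the endomorphisms of $M$ that have semisimple image form a space of dimension
$\sum_Sm(S)\,m(S^*)$. Both parts now follow from Theorem \ref{T:main}(ii).
\end{proof}
\end{Corollary}

Aizenbud and Avni \cite[Section 1]{AizenbudAvni} raise the problem of bounding
multiplicities when the trivial character of $C_G(t)$ is replaced by a linear
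character. Suppose that for each $t\in\Omega$ we are given a linear character
$\lambda_t$ of $C_G(t)$, and that $\lambda_{t^g}=\lambda_t^g$ for all $g\in G$.
Define $m_\lambda(\chi):=\sum_t\langle\chi{\downarrow_{C_G(t)}},\lambda_t\rangle$,
summing over orbit representatives as before. We bound $m_\lambda(\chi)$ using
only the prime $2$ and the primes that divide the orders of the $\lambda_t$.

\begin{Corollary}\label{C:twisted}
(i) If each $\lambda_t$ has $2$-power order, then
$\sum_{\chi\in\Irr(B)}m_\lambda(\chi)^2\leq|D|^2$, for each $2$-block $B$ with
defect group $D$.
\newline
(ii) Let $\pi$ be a set of odd primes that contains all odd prime divisors of
the orders of the $\lambda_t$. Then
$m_\lambda(\chi)\leq|G|_2\,(|G|/\chi(1))_\pi$, for each $\chi\in\Irr(G)$.
\begin{proof}
Let $L$ be the monomial $RG$-lattice that affords
$\alpha:=\sum_t\lambda_t{\uparrow^G}$. In case (i), the values of $\lambda_t$
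are congruent to $1$ modulo $J(R)$. So $k\otimes_RL\cong k\Omega$, and
$k\otimes_R\End_{RG}(Le_B)$ embeds in $\End_{kG}(k\Omega\,e_B)$. Now apply
Theorem \ref{T:main}(ii).

In case (ii), write $\lambda_t=\mu_t\nu_t$, where the order of $\mu_t$ is a
power of $2$ and the order of $\nu_t$ is a $\pi$-number. Let $u$ be a
$\pi$-element of $G$, and let $s$ be a $\pi'$-element of $C:=C_G(u)$. If
$t\in\Omega$ commutes with $us$, then $\lambda_t(us)=\nu_t(u)\mu_t(s)$. It
follows that $\alpha(us)=\alpha_u(s)$, where
$$
\alpha_u:=\sum_t\nu_t(u)\,(\mu_t{\downarrow_{C_C(t)}}){\uparrow^C}
$$
and $t$ runs over representatives of the $C$-orbits on $\Omega\cap Y_u$. If
$Y_u$ is empty then $\alpha_u=0$. Otherwise part (i), applied to $C$ and $Y_u$,
gives
$$
|\langle\psi,\alpha_u\rangle|\leq
\sum_t\langle\psi{\downarrow_{C_C(t)}},\mu_t{\downarrow_{C_C(t)}}\rangle
\leq|G|_2,
\qquad\text{for all $\psi\in\Irr(C)$.}
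$$
So (ii) follows from Corollary \ref{C:transfer}.
\end{proof}
\end{Corollary}

The odd primes in (ii) cannot be left out. Let $G$ be extraspecial of order
$p^{1+2n}$ and odd exponent $p$, and let $\theta$ be an involutory automorphism
that inverts $G/Z(G)$. Then $C_G(\theta)=Z(G)$. A nonlinear $\chi\in\Irr(G)$
restricts to $Z(G)$ as $p^n$ times a linear character, while the bound in (ii)
is $p^{n+1}$.

We finish with an application to the compact groups that motivated
\cite{AizenbudAvni}. Our bounds are explicit and allow a twist by a character.
Unlike the bound in that paper, they depend on the residue characteristic.

\begin{Corollary}
Let $F$ be a nonarchimedean local field whose residue field has order $q$ and
odd characteristic $p$. Let $K$ be a compact subgroup of $\GL_n(F)$, let $H$ be
the fixed point subgroup of a continuous involutory automorphism $\theta$ of
$K$, and let $V$ be an irreducible smooth complex representation of $K$. Then
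$$
\dim V^H\leq|\GL_n(q)|_2\,/\,(\dim V)_2.
$$
In particular $\dim V^H<8^n$ if $q\equiv\pm3\pmod8$. If $\lambda$ is a smooth
linear character of $H$ of order prime to $p$, then
$\dim\Hom_H(V,\lambda)\leq|\GL_n(q)|_{p'}$.
\begin{proof}
As $K$ stabilizes a lattice in $F^n$, it has an open normal pro-$p$ subgroup
$K_1$ such that $K/K_1$ embeds in $\GL_n(q)$. Choose a $\theta$-invariant open
normal subgroup $N$ of $K$ that lies in $K_1$ and acts trivially on $V$. Set
$G:=K/N$. Then $|G|_{p'}$ divides $|\GL_n(q)|_{p'}$, and $\lambda$ is trivial on
$H\cap N$.

We claim that $H$ maps onto $C_G(\theta)$. Suppose that $g\in K$ and that
$x:=g^{-1}g^\theta$ lies in $N$. Then $\theta$ inverts $x$. So it inverts the
unique square root $r$ of $x$ in $N$. Hence $(gr)^\theta=gxr^{-1}=gr$, as
required.

The two general bounds now follow from Corollary \ref{C:pair}, and from
Corollary \ref{C:twisted}(ii) with $\pi$ the set of odd primes other than $p$.
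If $q\equiv\pm3\pmod8$, then $(q^i-1)_2\leq4\,i_2$ for all $i\geq1$. So
$|\GL_n(q)|_2\leq4^n(n!)_2<8^n$.
\end{proof}
\end{Corollary}

\end{document}
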